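# A short proof of the local index formula for nonunital semifinite spectral triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local index theorem of Carey, Gayral, Rennie and Sukochev, in both parities and with no additional hypotheses. A K-theory class is encoded by a self-adjoint unitary $Q$. For large $s$ the operator $D+sQ$ is invertible, although $D$ need not be Fredholm, and the index pairing is the relative index of two signs. The fundamental theorem of calculus in $s$ turns this into an exact trace formula. Its Neumann series gives the resolvent cocycle, and reordering the terms gives the residue cocycle.

## 1. Introduction

**Known results.** Connes and Moscovici [CM] proved the local index formula for unital spectral triples, and Higson [H] gave a second proof. Carey, Phillips, Rennie and Sukochev proved the unital semifinite version. They deduced the odd case from a spectral flow formula [CPRS1] and the even case from a McKean–Singer formula [CPRS2], and later gave a cohomological proof [CPRS3].

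The nonunital semifinite version is the main theorem of Carey, Gayral, Rennie and Sukochev [CGRS, Theorem 4.33]. Their proof, which follows [H] and [CPRS3], is the only one I know in this generality. The nonunital spectral flow formula of [CGPRS] is deduced from that theorem, so it does not give another proof.

**What is new.** We prove all three parts of [CGRS, Theorem 4.33], stated below as Theorem 1. The new step is a direct proof of an exact trace formula (Theorem 2), for nonunital triples and both parities at once. It makes the following parts of [CGRS] unnecessary:

- the structure theory of the algebras $\mathcal B_1,\mathcal B_2$ and the Schatten norm interpolation;
- all $(b,B)$-identities and transgression cochains;
- both homotopies of cocycles, including the one through $D|D|^{-u}$;
- the scaling argument that removes the invertibility assumption.

Unlike [CPRS1, CPRS2], we take no spectral flow or McKean–Singer formula as input. Beyond spectral theory and basic properties of traces, the proof uses only the stability of the Breuer index, recalled in §5. We neither use nor reprove the intermediate result [CGRS, Theorem 4.29] that the cocycles are cohomologous.

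**Borrowed ideas.** The path $D+sQ$ goes back to Getzler [G], and unital analogues of Theorem 2 appear in [CPRS1, CPRS2]. Up to scaling, $D+sQ$ is the spectral localizer of Loring and Schulz-Baldes [LS], whose relation to index pairings is well known; see also [SS, vdD]. The polynomial one-form in §6 is that of Carey and Phillips [CP]. The trace formula for a pair of projections is due to Avron, Seiler and Simon [ASS]. The reordering in §7 is the standard one of [CM, H]. We prove what we need of each.

## 2. Statement

### Hypotheses

Let $\mathcal N\subset B(H)$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Let $\mathcal L^1=\{T\in\mathcal N:\|T\|_1=\tau|T|<\infty\}$. *Compact* means lying in the norm closure of $\mathcal L^1$. A *symmetry* is a self-adjoint unitary, and $\{S,T\}=ST+TS$. We extend $\tau$ and all other notation to matrices without comment.

Let $D$ be self-adjoint and affiliated with $\mathcal N$, and let $H_\infty=\bigcap_k\operatorname{dom}D^k$. Put
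$$\Lambda=1+|D|,\qquad \Delta=1+D^2,\qquad \delta=[|D|,\cdot\,],\qquad T^{(k)}=[D^2,\cdot\,]^k(T).$$
Let $\mathcal A\subset\mathcal N$ be a $*$-algebra preserving $\operatorname{dom}D$ and $H_\infty$, with $da=[D,a]\in\mathcal N$. In the even case ($\bullet=0$) there is a symmetry $\gamma\in\mathcal N$ commuting with $\mathcal A$ and anticommuting with $D$. In the odd case ($\bullet=1$) put $\gamma=1$.

Fix $p\ge1$ and let
$$J=\{T\in\mathcal N:\Lambda^{-q/2}T\Lambda^{-q/2}\in\mathcal L^1\text{ for all }q>p\}.$$
Our only analytic hypothesis is
$$\delta^k(a),\ \delta^k(da)\in J\qquad(a\in\mathcal A,\ k\ge0).\tag{H}$$

Every smoothly summable triple of spectral dimension $p$, in the sense of [CGRS], satisfies (H). Indeed, smooth summability requires these operators to lie in $\mathcal B_1(D,p)$. By definition this is the completion of a space of finite sums $T=\sum X_iY_i$ in the norms $\inf\sum\mathcal Q(X_i)\mathcal Q(Y_i)$, where
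$$\mathcal Q(X)^2=\|X\|^2+\|X\Delta^{-q/4}\|_2^2+\|X^*\Delta^{-q/4}\|_2^2,\qquad q=p+1/n.$$
By Cauchy–Schwarz these norms dominate $\|T\|$ and $\|\Delta^{-q/4}T\Delta^{-q/4}\|_1$. Hence $\mathcal B_1(D,p)\subset J$.

### The index pairing

Let $x$ be a matrix over the unitization $\mathcal A^\sim$: a projection $e$ in the even case, a unitary $u$ in the odd case. Let $x_0$ be its scalar part. On $\hat H=H\oplus H$ put, for $\mu>0$,
$$D_\mu=\begin{pmatrix}D&\mu\\ \mu&-D\end{pmatrix},\qquad F=\operatorname{sgn}D_\mu,\qquad P=\tfrac12(1+F),\qquad \hat x=x\oplus x_0.$$
Put $\hat\gamma=\gamma\oplus-\gamma$ in the even case, with eigenspaces $\hat H_\pm$, and $\hat\gamma=1$ in the odd case.

The pairing $\operatorname{Ind}(x)$ is the Breuer index $\tau(\ker)-\tau(\operatorname{coker})$ of
$$\hat eF\hat e:\hat e\hat H_+\to\hat e\hat H_-,\qquad\text{respectively}\qquad P\hat uP:P\hat H\to P\hat H.$$
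This is the usual concrete form of the trace of the Kasparov product with $[e]-[e_0]$ or $[u]$ (see [KNR]), and it is the form in which the pairing enters the proof in [CGRS]. Separability of $\mathcal A$ is needed only to form the Kasparov product, and we do not assume it.

### The cochains

Let $M$ be the largest integer of parity $\bullet$ with $M\le p+1$. Then $M+1>p$. Put $\varepsilon=\frac12\min(1,M+1-p)$.

The Chern characters are $\mathrm{Ch}_0(e)=e-e_0$ and
$$\mathrm{Ch}_{2l}(e)=(-1)^l\tfrac{(2l)!}{l!}(e-\tfrac12)\otimes e^{\otimes2l}\quad(l\ge1),\qquad \mathrm{Ch}_{2l+1}(u)=(-1)^l\,l!\,(u^*\otimes u)^{\otimes(l+1)}.$$
We have subtracted $e_0$ in degree $0$; the higher components of its Chern character pair to zero with the cochains below.

The Chern character of $F$, with the conditional trace written out, is
$$\mathrm{Ch}_F^M(a_0,\dots,a_M)=(\sqrt{2i})^\bullet\,\frac{\Gamma(M/2+1)}{2\,M!}\,\tau\big(\hat\gamma F[F,a_0]\cdots[F,a_M]\big).$$

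Let $\ell$ be a vertical line in the strip $0<\operatorname{Re}\lambda<\frac12$, oriented downwards. Put $R=(\lambda-\Delta-s^2)^{-1}$. For a family of operators $T(s,\lambda)$ write
$$\langle T\rangle_z=\int_0^\infty\tau\Big(\frac1{2\pi i}\int_\ell\lambda^{-z}\,T\,d\lambda\Big)ds.$$
Throughout, $z=p/2+r$ and $w=z-\frac12$, so the critical point $r=(1-p)/2$ is $w=0$. Let $a_0,\dots,a_m\in\mathcal A^\sim$, with $a_0\in\mathcal A$ if $m=0$. The *resolvent cocycle* is
$$\phi_m^r(a_0,\dots,a_m)=\eta_m\big\langle s^m\gamma a_0R\,da_1R\cdots da_mR\big\rangle_z,\qquad \eta_m=(-\sqrt{2i})^\bullet\,2^{m+1}\frac{\Gamma(m/2+1)}{m!}.$$

For $k\in\mathbb N_0^m$ put $h=|k|+(m-\bullet)/2$ and
$$\alpha(k)^{-1}=\prod_{i=1}^m k_i!\,(k_1+\dots+k_i+i),\qquad b_k=\gamma a_0\,da_1^{(k_1)}\cdots da_m^{(k_m)},\qquad \zeta_k(w)=\tau\big(b_k\Delta^{-|k|-m/2-w}\big).$$
Define
$$Z_m^w(a_0,\dots,a_m)=(\sqrt{2\pi i})^\bullet\sum_{|k|\le M-m}(-1)^{|k|}\alpha(k)\,w^{\bullet-1}\prod_{j=0}^{h-1}\big(w+j+\tfrac\bullet2\big)\;\zeta_k(w).$$
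The spectral dimension is *isolated* if the functions $\zeta_k$ continue analytically from the right to a punctured neighbourhood of $0$. In that case the *residue cocycle* is $\phi_m=\operatorname{res}_{w=0}Z^w_m$. Expanding the product in powers of $w$ gives the coefficients $\sigma_{h,l}$ of [CGRS].

**Theorem 1.** *Assume* (H). *Let $c_0=1$ and $c_1=-1/\sqrt{2\pi i}$, and let the sums run over $m=\bullet,\bullet+2,\dots,M$.*

1. $\operatorname{Ind}(x)=c_\bullet\,\mathrm{Ch}^M_F(\mathrm{Ch}_M(\hat x))$.
2. *The function $c_\bullet\sum_m\phi_m^r(\mathrm{Ch}_m(x))$ continues holomorphically to $\{\operatorname{Re}w>-\varepsilon\}\setminus\{0\}$. It has at most a simple pole at $w=0$, with residue $\operatorname{Ind}(x)$.*
3. *The same holds for $c_\bullet\sum_mZ_m^w(\mathrm{Ch}_m(x))$. In particular, if the spectral dimension is isolated, then $\operatorname{Ind}(x)=c_\bullet\sum_m\phi_m(\mathrm{Ch}_m(x))$.*

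We match constants using the duplication formula
$$2^m\,\Gamma(\tfrac{m+1}2)\,\Gamma(\tfrac m2+1)=\sqrt\pi\,m!.\tag{1}$$

### The exact formula

Define $\tilde D$, a symmetry $Q$, and $V=\{\tilde D,Q\}$ as follows:
$$\begin{aligned}
&\text{even case:}&&\tilde D=D,&&Q=\gamma(2e-1),&&V=-2\gamma\,de;\\
&\text{odd case:}&&\tilde D=\begin{pmatrix}-D&0\\0&D\end{pmatrix},&&Q=\begin{pmatrix}0&u^*\\u&0\end{pmatrix},&&V=\begin{pmatrix}0&-d(u^*)\\du&0\end{pmatrix}.
\end{aligned}\tag{2}$$
Define $Q_0$ in the same way from $x_0$, so that $\{\tilde D,Q_0\}=0$. For $s\ge0$ put
$$L=\tilde D+sQ,\qquad L_0=\tilde D+sQ_0.$$
Then
$$L^2=D^2+s^2+sV,\qquad L_0^2=D^2+s^2.$$
These identities hold on $H_\infty$, which is a core for the right-hand sides, so they hold as identities of self-adjoint operators.

**Theorem 2.** *Assume* (H). *For $\operatorname{Re}z>(p+1)/2$,*
$$\int_0^\infty\tau\big(Q(1+L^2)^{-z}-Q_0(1+L_0^2)^{-z}\big)\,ds=C_z\operatorname{Ind}(x),\qquad C_z=\frac{\sqrt\pi\,\Gamma(z-\frac12)}{\Gamma(z)}.$$
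*In the odd case this remains true when the leading factors $Q,Q_0$ are replaced by $(1+\sigma)Q,(1+\sigma)Q_0$, where $\sigma=\operatorname{diag}(1,-1)$.*

## 3. Orders and traces

For real $t$, let $\Psi^t$ be the space of linear maps $T:H_\infty\to H_\infty$ such that $\Lambda^aT\Lambda^b$ extends to an element of $\mathcal N$ for all real $a,b$ with $a+b<-t$. Let $I^t\subset\Psi^t$ consist of those $T$ for which also $\Lambda^aT\Lambda^b\in\mathcal L^1$ whenever $a+b<-t-p$.

These are Fréchet spaces under the corresponding operator norms and trace norms. Since the inequalities are strict, $\Psi^t=\bigcap_{t'>t}\Psi^{t'}$ and $I^t=\bigcap_{t'>t}I^{t'}$. Inserting $\Lambda^c\Lambda^{-c}$ between two factors gives continuous products
$$\Psi^t\Psi^{t'}\subset\Psi^{t+t'},\qquad \Psi^tI^{t'}+I^{t'}\Psi^t\subset I^{t+t'}.$$
Clearly $I^t\subset\mathcal L^1$ for $t<-p$. A self-adjoint element of $I^{-1}$ is compact, because a power of it lies in $\mathcal L^1$.

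We also have
$$\tau(ST)=\tau(TS)\qquad(S\in\Psi^t,\ T\in I^{t'},\ t+t'<-p).\tag{3}$$
To see this, choose $t<c<-p-t'$. Then $S\Lambda^{-c}\in\mathcal N$ and $\Lambda^cT\in\mathcal L^1$, so $\tau(ST)=\tau(\Lambda^cTS\Lambda^{-c})$. The last trace equals $\tau(TS)$: compress both operators by $1_{[0,n]}(\Lambda)$ and let $n\to\infty$.

**Lemma 3.** *If $T$ preserves $H_\infty$ and $\delta^k(T)\in J$ for all $k\ge0$, then $T^{(k)}\in I^k$ for all $k\ge0$.*

*Proof.* The space $J$ is a bimodule over the bounded functions of $D$. Since $\delta=[\Lambda,\cdot\,]$, it contains
$$\Lambda^nT\Lambda^{-n}=\sum_l\binom nl\delta^l(T)\Lambda^{-l}\qquad\text{and}\qquad\Lambda^{-n}T\Lambda^n=\sum_l\binom nl(-\Lambda)^{-l}\delta^l(T).$$
Let $\Pi_i=1_{[2^i,2^{i+1})}(\Lambda)$ for $i\ge0$. For every $n$ and every $q>p$ it follows that
$$\|\Pi_iT\Pi_j\|=O(2^{-n|i-j|}),\qquad\|\Pi_iT\Pi_j\|_1=O(2^{q(i+j)/2-n|i-j|}).$$
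Take $n\ge|a-b|$. Then $\sum_{i,j}\Lambda^a\Pi_iT\Pi_j\Lambda^b$ converges in norm if $a+b<0$, and in trace norm if $a+b<-q$. Thus $T\in I^0$.

The same argument applies to $\delta^k(T)$, and $T^{(k)}=\sum_l\binom kl|D|^l\delta^k(T)|D|^{k-l}$. ∎

In particular $x-x_0$, $dx$, $Q-Q_0$ and $V$ lie in $I^0$.

We say that a family $T$ is $O(\kappa^b)$ in $\Psi^t$ or $I^t$ if $\kappa^{-b}T$ is bounded in that space. By the spectral theorem, for $\kappa\ge1$,
$$(D^2+\kappa^2)^{-1}=O(\kappa^{t-2})\ \text{ in }\Psi^{-t}\qquad(0\le t\le2).\tag{4}$$

## 4. A resolvent estimate

Put $s_0=1+\|V\|$ and
$$\Omega=\{(s,y)\in[0,\infty)^2:\ y\ge1\text{ or }s\ge s_0\},\qquad\kappa=(s^2+y)^{1/2}.$$
On $\Omega$ we have $y+L^2\ge\max(1,\kappa^2-\kappa\|V\|)$. Define
$$W=(y+L^2)^{-1/2},\qquad W_0=(y+L_0^2)^{-1/2}.$$

**Lemma 4.** *Let $0\le t<1$. On $\Omega$, the families $W$ and $W_0$ are $C^1$ and $O(\kappa^{t-1})$ in $\Psi^{-t}$. Their difference is $C^1$ and $O(\kappa^{t-1})$ in $I^{-t-1}$.*

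*Proof.* Put $\rho=W^2$ and $\rho_0=W_0^2=(D^2+\kappa^2)^{-1}$. By (4), the families $s\rho_0V$ and $sV\rho_0$ are bounded in $I^{-1}$. Iterating the resolvent identity gives
$$\rho=\sum_{j<2n}\rho_0(-sV\rho_0)^j+(s\rho_0V)^n\,\rho\,(sV\rho_0)^n.$$
We have $\|\rho\|=O(\kappa^{-2})$. If $n>\max(a,b)$, the last term is therefore still $O(\kappa^{-2})$ in norm after multiplication by $\Lambda^a$ on the left and $\Lambda^b$ on the right.

Hence $\rho=O(\kappa^{t-2})$ in $\Psi^{-t}$, and $\rho-\rho_0=-\rho\,(sV\rho_0)$ is $O(\kappa^{t-2})$ in $I^{-t-1}$. The resolvent identity now shows that these families are $C^1$, with
$$\partial_y\rho=-\rho^2,\qquad\partial_s\rho=-\rho(2s+V)\rho.$$
Their first derivatives thus obey the same bounds.

Finally, use $W=\frac2\pi\int_0^\infty\rho(s,y+v^2)\,dv$, the same formula for $W_0$, and $\int_0^\infty(\kappa^2+v^2)^{t/2-1}dv=O(\kappa^{t-1})$. ∎

Put $G=LW$ and $G_0=L_0W_0$. By Lemma 4 these are $C^1$ families in $\Psi^0$, and
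$$B:=G-G_0=s(Q-Q_0)W+L_0(W-W_0)\quad\text{is }C^1\text{ in }I^{-1}.\tag{5}$$
Taking $y=0$ shows that $\operatorname{sgn}L-\operatorname{sgn}L_0\in I^{-1}$ for $s\ge s_0$.

## 5. Pairs of symmetries

For symmetries $E,E'\in\mathcal N$ put $A=\frac12(E-E')$, so that
$$A^2=\tfrac12-\tfrac14\{E,E'\}.$$
Call the pair *Fredholm* if $A$ has norm less than $1$ modulo compacts. The $\pm1$-eigenspace of $A$ is $\{E=\pm1,\ E'=\mp1\}$. Define
$$\operatorname{ind}(E,E')=\tau(1_{\{1\}}(A))-\tau(1_{\{-1\}}(A)).$$
We use three facts.

**(a)** *If $\{E,E'\}\ge0$ modulo compacts, the pair is Fredholm. If $\{E,E'\}\ge0$, its index is $0$.* This is immediate from the formula for $A^2$.

**(b)** *The index is constant along norm-continuous paths of Fredholm pairs.* Let $\Pi,\Pi'$ be the positive spectral projections of $E,E'$. The operator $\Pi'\Pi:\Pi H\to\Pi'H$ is invertible modulo compacts, since $\Pi\Pi'\Pi=\Pi(1-A^2)$ and $\Pi'\Pi\Pi'=\Pi'(1-A^2)$. Its Breuer index is $\operatorname{ind}(E,E')$. The Breuer index is finite and locally constant on the elements of $\Pi'\mathcal N\Pi$ that are invertible modulo compacts [CPRS2, Lemma 3.4 and Corollary 3.8]. Nearby projections are conjugate by unitaries near $1$, and (b) follows.

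**(c)** *If the pair is Fredholm, $\chi$ is an odd polynomial with $\chi(1)=1$, and $\chi(A)\in\mathcal L^1$, then $\operatorname{ind}(E,E')=\tau(\chi(A))$.* Indeed, $A'=\frac12(E+E')$ anticommutes with $A$, and $A'^2=1-A^2$. On the complement of the $\pm1$-eigenspaces of $A$, the symmetry $\operatorname{sgn}A'$ therefore conjugates $\chi(A)$ to $-\chi(A)$. That part has trace zero.

Let $X$ be self-adjoint and invertible, let $Q$ preserve its domain, and let $\{X,Q\}$ be bounded. Then
$$\{\operatorname{sgn}X,Q\}=\frac1\pi\int_{\mathbb R}(X+iv)^{-1}\{X,Q\}(X-iv)^{-1}\,dv.\tag{6}$$
Indeed, the integrand equals $Q(X-iv)^{-1}+(X+iv)^{-1}Q$, and $\frac1\pi\int_{-n}^n(X\pm iv)^{-1}dv\to\operatorname{sgn}X$ strongly.

**Proposition 5.** *For $s\ge s_0$ we have $\operatorname{ind}(\operatorname{sgn}L,\operatorname{sgn}L_0)=\operatorname{Ind}(x)$.*

*Proof.* Write $E=\operatorname{sgn}L$ and $E_0=\operatorname{sgn}L_0$.

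*Step 1: replace $E$ by $Q$.* Since $\{L,Q\}=2s+V\ge0$, formula (6) gives $\{E,Q\}\ge0$. For $0\le\theta\le1$ let $S_\theta=(1-\theta)E+\theta Q$. Then $S_\theta^2\ge\frac12$, and $S_\theta^2$ commutes with $E$ and $Q$. So
$$\{\operatorname{sgn}S_\theta,E\}=|S_\theta|^{-1}\big(2(1-\theta)+\theta\{E,Q\}\big)\ge0.$$
As $E-E_0$ is compact, (a) and (b) give $\operatorname{ind}(E,E_0)=\operatorname{ind}(Q,E_0)$.

*Step 2: pass to the double.* Apply (2) to $(D_\nu,\hat\gamma,\hat x)$, for $\nu\ge0$. This gives operators $\tilde D_\nu$, $\hat Q$ and $\hat Q_0$, the last built from $x_0\oplus x_0$. Put
$$X_\theta=\tilde D_{\theta\mu}+(1-\theta)s\hat Q_0,\qquad\text{so that}\qquad X_\theta^2=D^2+\theta^2\mu^2+(1-\theta)^2s^2.$$
Thus $\operatorname{sgn}X_\theta$ is a norm-continuous path of symmetries.

The nonzero entries of $[D_\nu,\hat x]$ are $dx$ and $\pm\nu(x-x_0)$, so $\{X_\theta,\hat Q\}\in2(1-\theta)s+I^0$. By the spectral theorem, $(X_\theta\pm iv)^{-1}$ is $O((1+|v|)^{t-1})$ in $\Psi^{-t}$ for $0\le t\le1$. Using this in (6) for all $t<\frac12$ gives
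$$\{\operatorname{sgn}X_\theta,\hat Q\}\in2(1-\theta)s\,|X_\theta|^{-1}+I^{-1}.\tag{7}$$
By (a), all the pairs $(\hat Q,\operatorname{sgn}X_\theta)$ are Fredholm.

At $\theta=0$ the pair is a direct sum. The first summand is $(Q,E_0)$. On the second we have $\hat Q=\hat Q_0$, so the anticommutator is $2s|X_0|^{-1}\ge0$ and the index is $0$. Hence
$$\operatorname{ind}(Q,E_0)=\operatorname{ind}(\hat Q,\tilde F),$$
where $\tilde F=\operatorname{sgn}X_1$ equals $F$ in the even case and $\operatorname{diag}(-F,F)$ in the odd case.

*Step 3: identify the eigenspaces.* In the even case,
$$\{\hat Q=\pm1,\ \tilde F=\mp1\}=\{\xi\mp F\xi:\ \xi\in\hat e\hat H_\pm,\ \hat eF\xi=0\}.$$
In the odd case the two spaces are, in the same order,
$$\{(\xi,\hat u\xi):\xi\in P\hat H,\ P\hat u\xi=0\},\qquad\{(-\hat u^*\xi,\xi):\xi\in P\hat H,\ P\hat u^*\xi=0\}.$$
In both cases $\xi$ runs over the kernel and the cokernel that define $\operatorname{Ind}(x)$. Each parametrization is $\sqrt2$ times a partial isometry with entries in $\mathcal N$, so it preserves traces. Thus $\operatorname{ind}(\hat Q,\tilde F)=\operatorname{Ind}(x)$. ∎

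**Proof of Theorem 1(1).** By (7), $K=-\frac12\{\hat Q,\tilde F\}$ lies in $I^{-1}$, so $K^{M+1}\in\mathcal L^1$. For the pair $(\hat Q,\tilde F)$ we have $2A^2-1=K$. Fact (c) with $\chi(A)=A(2A^2-1)^{M+1}$ gives
$$\operatorname{Ind}(x)=\tfrac12\tau\big((\hat Q-\tilde F)K^{M+1}\big).$$
The operator $\hat QK^{M+1}$ anticommutes with $\hat\gamma$ in the even case and is off-diagonal in the odd case. So it has trace zero.

If $M=2l$, then $K=\hat\gamma[F,\hat e]$ and
$$\operatorname{Ind}(e)=\tfrac12(-1)^l\,\tau\big(\hat\gamma F[F,\hat e]^{2l+1}\big).$$

If $M=2l+1$, then $K^2=-\frac14\operatorname{diag}\big([F,\hat u^*][F,\hat u],\,[F,\hat u][F,\hat u^*]\big)$. The two diagonal entries of $\tilde FK^{M+1}$ have equal traces, by (3) and because $F$ anticommutes with these commutators. So
$$\operatorname{Ind}(u)=(-\tfrac14)^{l+1}\,\tau\big(F([F,\hat u^*][F,\hat u])^{l+1}\big).$$
By the definitions and (1), both expressions equal $c_\bullet\mathrm{Ch}_F^M(\mathrm{Ch}_M(\hat x))$. ∎

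## 6. Proof of Theorem 2

**A relative trace.** Call $(T,T_0)\in\Psi^t\times\Psi^t$ a *couple of order $t$* if $T-T_0\in I^t$. Couples multiply componentwise and their orders add. For $t<-p$ write
$$\operatorname{Tr}T=\tau(T-T_0).$$
This is cyclic, by (3) and the identity $[S,T]-[S_0,T_0]=[S-S_0,T]+[S_0,T-T_0]$. We regard $Q,L,W,G$ as couples, of orders $0,1,-1,0$.

Fix an integer $N$ with $2N>p+2$, put $\beta=N+\frac32$, and let $p<q<p+1$. Lemma 4, with $t=q/(2\beta)$ and $t=(q+1)/(2\beta)$ respectively, gives
$$\|QW^{2\beta}-Q_0W_0^{2\beta}\|_1=O(\kappa^{q-2\beta}),\qquad\|LW^{2\beta}-L_0W_0^{2\beta}\|_1=O(\kappa^{q+2-2\beta}).\tag{8}$$
The second estimate uses that $L$ is $O(\kappa)$ as a couple of order $1$. Both exponents are negative.

**A primitive.** Let $f(X)=(1-X^2)^N$ and $G_\theta=G_0+\theta B$. Then
$$1-G_\theta^2=(1-\theta)\,yW_0^2+\theta\,yW^2+\theta(1-\theta)B^2\in\Psi^{-2}.\tag{9}$$
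By (5) we can therefore define a $C^1$ function on $\Omega$ by
$$\Theta(s,y)=\int_0^1\tau\big(B\,f(G_\theta)\big)\,d\theta.$$

The derivative of $f$ at $G_\theta$ in the direction $T\in\Psi^0$ is
$$f'(T)=-\sum_{j=0}^{N-1}(1-G_\theta^2)^j\,\{G_\theta,T\}\,(1-G_\theta^2)^{N-1-j}.$$
By (3), $\tau(Bf'(T))=\tau(Tf'(B))$. Let a dot denote $\partial_s$ or $\partial_y$. The derivative of $\tau(Bf(G_\theta))$ is then
$$\tau\big(\dot Bf(G_\theta)+\dot G_\theta f'(B)\big)=\tau\big(\partial_\theta(\dot G_\theta f(G_\theta))\big).$$
Integrating this polynomial in $\theta$ gives
$$\dot\Theta=\operatorname{Tr}(\dot Gf(G))=y^N\operatorname{Tr}\big((\dot LW+L\dot W)W^{2N}\big).$$

Differentiating $W^2=(y+L^2)^{-1}$ gives $\{W,\dot W\}=-W^2(\dot y+\{L,\dot L\})W^2$. Multiply by $LW^{2N-1}$ and apply $\operatorname{Tr}$:
$$\operatorname{Tr}(L\dot WW^{2N})=-\operatorname{Tr}\big((\tfrac12\dot yL+\dot LL^2)W^{2\beta}\big).$$
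Since $L^2W^2=1-yW^2$, we obtain
$$\partial_s\Theta=y^{N+1}\operatorname{Tr}(QW^{2\beta}),\qquad\partial_y\Theta=-\tfrac12y^N\operatorname{Tr}(LW^{2\beta}).\tag{10}$$

**Boundary values.** At $s=0$ we have $B=0$, so $\Theta(0,y)=0$. At $y=0$ and $s\ge s_0$ we have $B=\operatorname{sgn}L-\operatorname{sgn}L_0$. By (9), fact (c), Proposition 5 and (1),
$$\Theta(s,0)=\tau(B^{2N+1})\int_0^1\theta^N(1-\theta)^Nd\theta=\frac{2^{2N+1}N!^2}{(2N+1)!}\operatorname{Ind}(x)=C_\beta\operatorname{Ind}(x).$$
Fix $y\ge1$. By (8) and (10), $\Theta(s,y)-\Theta(s,0)\to0$ as $s\to\infty$. Integrating $\partial_s\Theta$ therefore gives
$$\int_0^\infty\operatorname{Tr}\big(Q(y+L^2)^{-\beta}\big)\,ds=C_\beta\,y^{1/2-\beta}\operatorname{Ind}(x).\tag{11}$$

In the odd case $[\sigma,L]=2s\sigma Q$, so $2s\operatorname{Tr}(\sigma QW^{2\beta})=\operatorname{Tr}[\sigma W^{2\beta},L]=0$. Thus (11) also holds with leading factor $(1+\sigma)Q$.

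**General exponents.** Given $z$ with $\operatorname{Re}z>(p+1)/2$, choose $N$ and $q$ so that $(q+1)/2<\operatorname{Re}z<\beta$. Put $y=1+v$ in either version of (11), multiply by $v^{\beta-z-1}$, and integrate over $v>0$. By (8) the double integral converges absolutely in trace norm. Now apply Euler's integral
$$\int_0^\infty v^{c-1}(X+v)^{-b}\,dv=\frac{\Gamma(c)\Gamma(b-c)}{\Gamma(b)}X^{c-b}\qquad(X\ge1,\ 0<\operatorname{Re}c<b)$$
with $c=\beta-z$, taking $b=\beta$ on the left and $b=\beta-\frac12$ on the right. Cancelling $\Gamma(\beta-z)/\Gamma(\beta)$ gives Theorem 2. ∎

## 7. Expanding the exact formula

Write $\equiv$ for equality modulo functions holomorphic in $\operatorname{Re}w>-\varepsilon$. In this section $\kappa^2=1+s^2+|\lambda|$, with $\lambda\in\ell$. As in (4), $R=O(\kappa^{t-2})$ in $\Psi^{-t}$ for $0\le t\le2$.

Call a continuous family $T(s,\lambda)$ *negligible* if $\|T\|+\|T\|_1=O(\kappa^{-4})$. Since $\kappa^{-4}$ is integrable on $[0,\infty)\times\ell$, the function $\langle T\rangle_z$ is then holomorphic for $\operatorname{Re}z>0$. In particular $\langle T\rangle_z\equiv0$.

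A *word* is a product of $s^m$, of $j$ factors $R$, and of fixed operators of total order $n\ge0$, at least one of which belongs to the corresponding space $I^t$. Its *weight* is $2j-n-m$.

*A word of weight greater than $p+4$ is negligible.* Indeed, write its weight as $q+4$ and use the estimate for $R$ with $t=(n+q)/j\le2$. This shows that the word is $O(\kappa^{-4})$ in $I^{-q}$.

**Lemma 6.** *For every $m\ge0$, the left side below is defined and holomorphic for $\operatorname{Re}z>\max(0,\frac{p+1-m}2)$, and*
$$\big\langle s^m\gamma a_0R\,da_1R\cdots da_mR\big\rangle_z\equiv\frac{(-1)^m\Gamma(\frac{m+1}2)}{2\Gamma(z)}\sum_{|k|\le M-m}(-1)^{|k|}\alpha(k)\,\Gamma\big(w+|k|+\tfrac m2\big)\,\zeta_k(w).$$
*In particular, the left side is $\equiv0$ if $m>M$.*

*Proof.* Move the resolvents to the right using
$$RT=TR+RT^{(1)}R.$$
The first term preserves the weight, and by Lemma 3 the second raises it by one. After finitely many steps we are left with negligible words and with words $s^mb_kR^{j+1}$, where $j=m+|k|$ and $b_k\in I^{|k|}$.

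Moving $R^n$ past $T$ produces $T^{(l)}R^{n+l}$ with multiplicity $\binom{n+l-1}{l}$. So $s^mb_kR^{j+1}$ has multiplicity
$$\prod_{i=1}^m\binom{k_1+\dots+k_i+i-1}{k_i}=j!\,\alpha(k).$$

Cauchy's formula and Euler's integral give
$$\frac1{2\pi i}\int_\ell\lambda^{-z}\,b_kR^{j+1}\,d\lambda=\frac{(-1)^j\Gamma(z+j)}{j!\,\Gamma(z)}\,b_k(\Delta+s^2)^{-z-j},$$
$$\int_0^\infty s^m\,b_k(\Delta+s^2)^{-z-j}\,ds=\frac{\Gamma(\frac{m+1}2)\,\Gamma(w+|k|+\frac m2)}{2\Gamma(z+j)}\,b_k\Delta^{-|k|-m/2-w}.$$
The first integral converges in norm, since $\|b_kR^j\|$ is bounded and $\|R\|=O(|\lambda|^{-1})$. The second converges in trace norm in the stated range: for $q>p$ close to $p$, its integrand has trace norm $O((1+s)^{q-j-2\operatorname{Re}z})$.

This gives the stated terms, together with finitely many terms of the same form with $j\ge M+1$. For those terms $m\ge1$ and $b_k\Delta^{-|k|-m/2}\in I^{-M-1}$. Their Gamma factors and zeta functions are therefore holomorphic for $\operatorname{Re}w>-\varepsilon$. ∎

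**Proof of Theorem 1(2).** Let $Y=Q$ in the even case, and let
$$Y=(1+\sigma)Q=\begin{pmatrix}0&2u^*\\0&0\end{pmatrix}$$
in the odd case. Define $Y_0$ likewise from $Q_0$. Put $R_L=(\lambda-1-L^2)^{-1}$, so that $\|R_L\|\le2$. For an integer $n>p+4$, the resolvent identity gives
$$YR_L-Y_0R=(Y-Y_0)R+\sum_{m=1}^{n-1}s^m\,YR(VR)^m+s^nY(RV)^nR_L.\tag{12}$$

Apply $\langle\cdot\rangle_z$ with $\operatorname{Re}z>(p+1)/2$. By Cauchy's formula and Theorem 2, the left side becomes $C_z\operatorname{Ind}(x)$. The last term is negligible, being a word of weight $n$ times $R_L$. Lemma 6 applies entrywise to the other terms and shows that those with $m>M$ contribute $\equiv0$. A term with $m$ of parity $1-\bullet$ contributes zero, since it anticommutes with $\gamma$ in the even case and is off-diagonal in the odd case.

In the even case the remaining terms are $2\gamma(e-e_0)R$ and, for $m=2l\ge2$,
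$$(-1)^l\,2^{m+1}\,s^m\,\gamma(e-\tfrac12)R\,(de\,R)^m.$$
In the odd case the term with $m=2l+1$ has the single nonzero diagonal entry
$$2(-1)^l\,s^m\,u^*R\,du\,R\,\big(d(u^*)\,R\,du\,R\big)^l.$$
By the definitions and (1), applying $\langle\cdot\rangle_z$ to these gives exactly $c_\bullet\phi_m^r(\mathrm{Ch}_m(x))$. Hence
$$c_\bullet\sum_m\phi_m^r(\mathrm{Ch}_m(x))\equiv C_z\operatorname{Ind}(x)=\frac{g(w)}w\operatorname{Ind}(x),\qquad g(w)=\frac{\sqrt\pi\,\Gamma(w+1)}{\Gamma(w+\frac12)}.\tag{13}$$
The function $g$ is holomorphic and has no zeros for $\operatorname{Re}w>-\frac12$, and $g(0)=1$. This proves part (2). ∎

**Proof of Theorem 1(3).** Lemma 6 and (1) give
$$\phi_m^r\equiv(\sqrt{2i})^\bullet\sqrt\pi\sum_{|k|\le M-m}(-1)^{|k|}\alpha(k)\,\frac{\Gamma(w+h+\frac\bullet2)}{\Gamma(w+\frac12)}\,\zeta_k(w)=g(w)^{1-\bullet}\,Z_m^w.$$
Dividing (13) by $g(w)^{1-\bullet}$ yields
$$c_\bullet\sum_mZ_m^w(\mathrm{Ch}_m(x))\equiv\frac{g(w)^\bullet}{w}\operatorname{Ind}(x).$$
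This proves the first assertion. If the spectral dimension is isolated, take the residue at $w=0$ term by term. ∎
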